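\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cog}{cog}
\DeclareMathOperator{\UT}{UT}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\lA}{\mathsf{A}}
\newcommand{\lP}{\mathsf{P}}
\newcommand{\lQ}{\mathsf{Q}}

\title[Undecidability of cogrowth congruences]{A short proof that cogrowth congruences in unitriangular groups are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

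\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pak and Soukup that no algorithm decides
whether two cogrowth sequences of $\UT(m,\zz)$ agree modulo $2^{40}$.
The proof works for every prime and lowers the matrix size from about $10^{86}$ to $12000$.
We also remove the repeated generators on which the original argument relies.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Each term of the \emph{cogrowth sequence} of an integer matrix group can be computed by
multiplying out finitely many words. Questions about all terms at once can be much harder.
Pak and Soukup \cite{PS22} showed that congruence of two such sequences modulo a prime
power is decidable in abelian groups, but undecidable in a large nilpotent group.

Their proof evaluates a Diophantine polynomial by a commutator containing four subwords.
Much of the work goes into building matrices for the polynomial, and then enlarging them
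twice, so that the four subwords agree and have the right shape. We avoid both
enlargements. The relation in the group already forces each subword to encode a
solution \emph{on its own}, and this is all that the counting requires.

\subsection{Main results}\label{ss:intro-main}
For a finite multiset $\CS$ of elements of a group, let $\cog_\CS(n)$ be the number of
words of length $n$ over $\CS$ with product $1$, where different copies of an element are
different letters. We call $\CS$ \emph{symmetric} if $s$ and $s^{-1}$ always have the same
multiplicity. The generating sets constructed in \cite[\S4.3]{PS22} are multisets in this sense.

\begin{theorem}[Main theorem]\label{t:main}
Fix a prime $p$ and integers $a\ge 20$ and $m\ge 12000$. No algorithm decides,
given finite symmetric generating multisets $\CS,\CT$ of $\UT(m,\zz)$, whether
\begin{equation}\label{eq:main}
\cog_\CS(n)\,\equiv\,\cog_\CT(n) \pmod{p^a}\qquad\text{for all } n\in\nn.
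\end{equation}
\end{theorem}

This contains \cite[Thm~1.1]{PS22}, where $p=2$, $a=40$ and $m\le 9.6\cdot 10^{85}$.
The proof uses two outside results: Lagrange's four-square theorem, and a form of
Hilbert's 10th problem taken from the same paper of Jones that is used in \cite{PS22}.

A supplementary argument gives the theorem of Pak and Soukup also when the word ``set''
is read literally.

\begin{theorem}\label{t:sets}
For $p=2$, $a=40$ and every fixed $m\ge 14000$, problem \eqref{eq:main} is undecidable
for finite symmetric generating sets $\CS,\CT$ of $\UT(m,\zz)$ without repeated elements.
\end{theorem}

\subsection{Historical background}\label{ss:intro-hist}
We mention only the work closest to ours, and refer to \cite[\S1.2]{PS22} for a survey.

\smallskip\noindent
{\small $(1)$} \ The motivation is Kontsevich's question whether cogrowth series of linear
groups are D-finite. Negative answers were given by Garrabrant and Pak \cite{GP17}, by Bell
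and Mishna \cite{BM20} for all amenable groups of superpolynomial growth, and by Bodart
\cite{Bod24} for a virtually nilpotent group. For positive results see \cite{AER26,Bis23}.

\smallskip\noindent
{\small $(2)$} \ The only earlier proof of undecidability of \eqref{eq:main} known to us is
that of \cite{PS22}, see also \cite[Ch.~1]{Sou24}. We keep its general plan. In particular,
the following ideas are due to Pak and Soukup: giving the roots distinct norms, reading off
matrix entries by a commutator, detecting this commutator in a $3\times3$ block, counting its
cyclic shifts, and discarding other words by means of multiplicities. Multiplicities were
used in a similar way in \cite{GP17}. The differences are listed in~\S\ref{ss:finrem-compare}.

\smallskip\noindent
{\small $(3)$} \ Hilbert's 10th problem is a standard source of undecidability for nilpotent
groups and for weighted automata, see e.g.\ \cite{KLZ16} and \cite{Bel19}. The reduction of a
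Diophantine equation to a quadratic system goes back to Skolem \cite{Sko38}, and coding a pair
of numbers by $z^2+y$ is folklore. Counting subsequences of a word by unitriangular matrices
is familiar from the Magnus embedding and from Parikh matrices \cite{MSSY01}.

\subsection{Paper structure}
Section~\ref{s:notation} fixes the notation. Section~\ref{s:proof-main} contains the whole proof of
Theorem~\ref{t:main}. Repeated generators are removed in Section~\ref{s:proof-sets}, and
Section~\ref{s:finrem} has remarks and questions.

\section{Notation}\label{s:notation}

Let $\nn=\{0,1,2,\ldots\}$. Bold letters are column vectors, $\be_i$ is the $i$-th unit vector,
and $|\bx|:=x_1+\dots+x_k$ for $\bx\in\nn^k$. A map $F:\zz^k\to\zz^r$ is \emph{quadratic} if its
components are polynomials of degree at most $2$ with integer coefficients. A \emph{root} of $F$
is a vector $\bx\in\zz^k$ with $F(\bx)=\bo$.

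The group $\UT(m,\zz)$ consists of the upper triangular $m\times m$ integer matrices with
unit diagonal. We write $I$ or $I_m$ for the identity matrix, $E_{ij}$ for the matrix units,
and $X\oplus Y$ for the block diagonal matrix with blocks $X,Y$. The matrices $I+E_{j,j+1}$
generate $\UT(m,\zz)$. For $m'<m$, we regard $\UT(m',\zz)$ as a subgroup of $\UT(m,\zz)$
via $X\mapsto X\oplus I_{m-m'}$.

\emph{Words} are formed from the letters $\lA_1,\dots,\lA_k,\lP,\lQ$ and their formal inverses,
and are never reduced. A word $w$ has length $|w|$ and formal inverse $w^{-1}$. The
\emph{exponent sum} of a letter is the number of its occurrences minus that of its inverse.
If $\rho$ assigns an invertible matrix to each letter, then $\rho(w)$ is the corresponding
product, and $w$ is \emph{$\rho$-trivial} if $\rho(w)=I$.

\section{Proof of Theorem \ref{t:main}}\label{s:proof-main}

We reduce from the following problem.

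\begin{theorem}[{Jones \cite[Thm~4]{Jon82}, see also \cite[\S4.1]{Gas21}}]\label{t:Jones}
No algorithm decides whether a given polynomial $f\in\zz[t_1,\dots,t_{58}]$ of degree at most $4$
has a zero in $\nn^{58}$.
\end{theorem}

Fix such a polynomial $f$, and call it \emph{solvable} if it has a zero in $\nn^{58}$.
Everything constructed below is computable from $f$. Lemmas~\ref{l:system} and~\ref{l:accept}
give a linear test on words. No word passes it if $f$ is not solvable, and otherwise there is
a unique shortest word that does. Lemma~\ref{l:comm} turns the test into a relation between
matrices, and Lemma~\ref{l:count} finds this relation in the cogrowth sequence.

\subsection{A quadratic system}
Let $k:=4004$ and $r:=3773$.

\begin{lemma}\label{l:system}
There is a quadratic map $F:\zz^k\to\zz^r$ such that:
\begin{enumerate}
\item $F$ has a root if and only if $f$ is solvable;
\item every root $\bx$ lies in $\nn^k$, and $p$ divides $|\bx|$;
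\item distinct roots have distinct values of $|\bx|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce $\binom{59}{2}=1711$ unknowns $t_{ij}$, $i\le j$, with equations $t_{ij}=t_it_j$.
In terms of the $t_i$ and $t_{ij}$, the equation $f=0$ has degree at most $2$. Require also that
each $t_i$ is the sum of the squares of four further unknowns. This gives a quadratic system $G=\bo$
of $1770$ equations in $h:=2001$ unknowns. By Lagrange's theorem, it has an integer solution
if and only if $f$ is solvable.

Let $F=\bo$ be the following system of $1770+h+2=r$ equations in the $2h+2=k$ unknowns
$\bx=(y_1,\dots,y_h,z_0,\dots,z_h,s)$:
\begin{gather*}
G(y_1-z_0,\dots,y_h-z_0)=\bo,\qquad z_0=1+\sum_{i=1}^h (y_i-z_0)^2,\\
z_i=z_{i-1}^2+y_i\quad(1\le i\le h),\qquad s+\sum_{i=1}^h y_i+\sum_{i=0}^h z_i=p(h+1)\,z_h.
\end{gather*}
An integer solution of $G=\bo$ prescribes the differences $y_i-z_0$, and the other equations then
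define all the unknowns in turn. This proves (1).

For every root we have $|y_i-z_0|<z_0$, that is, $0<y_i<2z_0$. Hence $0<z_0<z_1<\dots<z_h$
and $y_i<z_i$. So the $2h+1$ unknowns other than $s$ lie in $[1,z_h]$, and the last
equation gives $s>0$ and $|\bx|=p(h+1)z_h$. This proves (2).

Finally, $0<y_i<2z_{i-1}$ implies $z_{i-1}=\lfloor\sqrt{z_i}\rfloor$. Thus $|\bx|$ determines
$z_h,z_{h-1},\dots,z_0$, and with them all $y_i$ and $s$. This proves (3).
\end{proof}

\subsection{Roots via words}
Let $d:=k+r+2$. Define $d\times d$ matrices $A_1,\dots,A_k$ by their action on the vectors
$(\iota,\bg,\bx,1)$, where $\iota\in\zz$, $\bg\in\zz^r$ and $\bx\in\zz^k$:
\begin{equation}\label{eq:A}
A_i\begin{bmatrix}\iota\\ \bg\\ \bx\\ 1\end{bmatrix}
:=\begin{bmatrix}\iota+x_1+\dots+x_{i-1}\\ \bg+F(\bx+\be_i)-F(\bx)\\ \bx+\be_i\\ 1\end{bmatrix}.
\end{equation}
Since $F$ is quadratic, $F(\bx+\be_i)-F(\bx)$ is an affine function of $\bx$. So \eqref{eq:A} adds to
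each coordinate an integer linear combination of later coordinates, and $A_i\in\UT(d,\zz)$.

Put $\alpha(\lA_i):=A_i$ and $\bv:=(0,F(\bo),\bo,1)$. Let $L$ be the $(r+1)\times d$ matrix of the
projection onto the coordinates $(\iota,\bg)$. A word $w$ in $\lA_1^{\pm1},\dots,\lA_k^{\pm1}$ is
\emph{accepted} if
\[
L\,\alpha(w)\,\bv=\bo .
\]

\begin{lemma}\label{l:accept}
If $f$ is not solvable, then no word is accepted. If $f$ is solvable, then there is a unique
shortest accepted word, and its length $\ell$ is divisible by $p$.
\end{lemma}

\begin{proof}
The maps \eqref{eq:A} preserve $\bg-F(\bx)$, and therefore so do their inverses. Hence
\[
\alpha(w)\,\bv=\bigl(\iota(w),F(\bx),\bx,1\bigr)
\]
for some integer $\iota(w)$, where $x_i$ is the exponent sum of $\lA_i$ in $w$. The letters
act on $\bv$ from right to left. So if $w$ has no inverse letters, then $\iota(w)$ is its number of
\emph{inversions}: pairs of positions with some $\lA_i$ to the left of some $\lA_j$, $j<i$.

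Let $w$ be accepted. Then $\bx$ is a root of $F$, so $f$ is solvable and $\bx\in\nn^k$.
Moreover, $|w|\ge|\bx|$. In case of equality $w$ has no inverse letters, and then $\iota(w)=0$
forces $w=\lA_1^{x_1}\cdots\lA_k^{x_k}$. Conversely, this word is accepted for every root $\bx$.
Thus the shortest accepted words correspond to the roots with least $|\bx|$, and the claim
follows from Lemma~\ref{l:system}.
\end{proof}

\subsection{The commutator}
Define unitriangular matrices with diagonal blocks of sizes $r+1$, $d$ and $1$:
\[
\rho(\lA_i):=\begin{bmatrix}I&0&0\\0&A_i&0\\0&0&1\end{bmatrix},\qquad
\rho(\lP):=\begin{bmatrix}I&L&0\\0&I&0\\0&0&1\end{bmatrix},\qquad
\rho(\lQ):=\begin{bmatrix}I&0&0\\0&I&\bv\\0&0&1\end{bmatrix}.
\]
Let $c_n$ be the number of $\rho$-trivial words of length $n$ of the form
\begin{equation}\label{eq:comm}
\lP\,w_1\,\lQ\,w_2^{-1}\,\lP^{-1}\,w_3\,\lQ^{-1}\,w_4^{-1},
\qquad\text{where $w_1,\dots,w_4$ are words in } \lA_1^{\pm1},\dots,\lA_k^{\pm1}.
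\end{equation}

\begin{lemma}\label{l:comm}
If $f$ is not solvable, then $c_n=0$ for all $n$. If $f$ is solvable, then $c_{4\ell+4}=1$.
\end{lemma}

\begin{proof}
The word \eqref{eq:comm} is $\rho$-trivial if and only if
$\rho(\lP w_1\lQ w_2^{-1})=\rho(w_4\lQ w_3^{-1}\lP)$. With $W_j:=\alpha(w_j)$, this reads
\begin{equation}\label{eq:blocks}
\begin{bmatrix}I&LW_1W_2^{-1}&LW_1\bv\\0&W_1W_2^{-1}&W_1\bv\\0&0&1\end{bmatrix}
=\begin{bmatrix}I&L&0\\0&W_4W_3^{-1}&W_4\bv\\0&0&1\end{bmatrix}.
\end{equation}
Suppose \eqref{eq:blocks} holds. The last column gives $LW_4\bv=LW_1\bv=\bo$. The middle column gives
$L=LW_1W_2^{-1}=LW_4W_3^{-1}$, so $LW_2=LW_1$ and $LW_3=LW_4$. Therefore all four words $w_j$
are accepted.

By Lemma~\ref{l:accept}, this is impossible if $f$ is not solvable. If $f$ is solvable and
$n=4\ell+4$, then the lengths of the $w_j$ add up to $4\ell$, so each $w_j$ must be the shortest
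accepted word. For this choice \eqref{eq:blocks} does hold.
\end{proof}

\subsection{The generating sets}\label{ss:gen}
We extend $\rho$ by a $3\times3$ block in two ways. Let $\sigma:=\rho\oplus\sigma_0$ and
$\tau:=\rho\oplus\tau_0$, where
\begin{alignat*}{3}
\sigma_0(\lA_i)&:=I_3,\qquad&\sigma_0(\lP)&:=I_3+E_{12},\qquad&\sigma_0(\lQ)&:=I_3+E_{13},\\
\tau_0(\lA_i)&:=I_3,\qquad&\tau_0(\lP)&:=I_3+E_{12},\qquad&\tau_0(\lQ)&:=I_3+E_{23}.
\end{alignat*}
The images of $\lP$ and $\lQ$ commute under $\sigma_0$, but not under $\tau_0$. The matrices given by
$\sigma$ and $\tau$ have size $d+r+5=11557$.

Call a word \emph{distinguishing} if it is $\sigma$-trivial but not $\tau$-trivial. Let $D_n(i,j)$ be
the number of distinguishing words of length $n$ with $i$ letters $\lP^{\pm1}$ and $j$ letters $\lQ^{\pm1}$.

\begin{lemma}\label{l:count}
Every $\tau$-trivial word is $\sigma$-trivial. We have $D_n(i,j)=0$ unless $i$ and $j$ are even and
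positive, and $D_n(2,2)=2n\,c_n$.
\end{lemma}

\begin{proof}
We have $\sigma_0(w)=I$ if and only if the exponent sums of $\lP$ and $\lQ$ in $w$ vanish. These sums
are the entries $(1,2)$ and $(2,3)$ of $\tau_0(w)$, which gives the first claim. Also, $w$ is
distinguishing if and only if $\rho(w)=I$, both sums vanish, and $\tau_0(w)\ne I$. The second
condition makes $i$ and $j$ even, and the third then makes both positive.

Now let each of $\lP,\lP^{-1},\lQ,\lQ^{-1}$ occur once in $w$, and consider the cyclic order of these four
letters. If $\lP$ is next to $\lP^{-1}$, then $\tau_0(w)=I$. For the two remaining orders
$(\lP,\lQ,\lP^{-1},\lQ^{-1})$ and $(\lP,\lQ^{-1},\lP^{-1},\lQ)$ we have $\tau_0(w)\neq I$.
The map $w\mapsto w^{-1}$ exchanges these two orders. Since $\lP$ occurs once, every word with the first
order arises in exactly one way from a word \eqref{eq:comm} and one of the $n$ cyclic shifts.
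Taking inverses and cyclic shifts preserves $\rho$-triviality, so $D_n(2,2)=2n\,c_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $b:=\lceil a/6\rceil$ and $u:=p^b$. Since $a\ge20$, we have $4b+3\le(2a+19)/3<a\le 6b$.
Writing $u\cdot X$ for $u$ copies of $X$, let
\[
\CS:=\bigl\{\sigma(\lA_i)^{\pm1}:1\le i\le k\bigr\}\ \cup\
u\cdot\bigl\{\sigma(\lP)^{\pm1},\sigma(\lQ)^{\pm1}\bigr\}\ \cup\
p^a\cdot\bigl\{I\pm E_{j,j+1}:1\le j<m\bigr\},
\]
and define $\CT$ in the same way from $\tau$. Both are symmetric and generate $\UT(m,\zz)$.
Products that use the last family of generators are counted a multiple of $p^a$ times.
Since $p^a$ divides $u^6$, Lemma~\ref{l:count} gives
\[
\cog_\CS(n)-\cog_\CT(n)\,\equiv\,\sum_{i,j}D_n(i,j)\,u^{i+j}\,\equiv\,2n\,c_n\,u^4\pmod{p^a}.
\]
Now apply Lemma~\ref{l:comm}. If $f$ is not solvable, the right-hand side is $0$ for all $n$.
If $f$ is solvable, then for $n=4\ell+4$ it equals $8(\ell+1)p^{4b}$. As $p$ divides $\ell$, the exponent
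of $p$ in this number is at most $4b+3<a$. Thus \eqref{eq:main} holds if and only if $f$ is not
solvable, and the result follows from Theorem~\ref{t:Jones}.
\end{proof}

\section{Proof of Theorem \ref{t:sets}}\label{s:proof-sets}

In a group with a suitable finite direct factor, copies of a generator can be made distinct by
means of that factor, as in \cite{Bod24}. The group $\UT(m,\zz)$ is torsion-free, so we need other
substitutes for the two multiplicities above. Lemma~\ref{l:cubes} replaces $u$, and
Lemma~\ref{l:signs} replaces $p^a$.

\subsection{Two lemmas}

\begin{lemma}\label{l:cubes}
There is a finite set $U=-U\subset\zz^{945}$ such that $\cog_U(2)=15\cdot2^{18}$, and
$2^{22}$ divides $\cog_U(n)$ for all even $n\ge4$.
\end{lemma}

\begin{proof}
Let $\beta_n$ be the number of closed walks of length $n$ on $\zz$ with steps $\pm1$. For odd $n$ it is $0$.
For even $n$ it is $\binom{n}{n/2}$, in which the exponent of $2$ is the number of ones in the binary
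expansion of $n$, by Legendre's formula. So $\beta_n$ is even for $n\ge1$, and is divisible by $4$
unless $n$ is a power of $2$.

Let $n\ge4$ be a power of $2$. Separating even and odd $j$ in $\beta_{2n}=\prod_{j=1}^n (n+j)/j$, we get
\[
\beta_{2n}\prod_{j<n,\ j\text{ odd}}j\ =\ \beta_n\prod_{j<n,\ j\text{ odd}}(n+j).
\]
Pair $j$ with $n-j$. Since $(n+j)(2n-j)=2n^2+j(n-j)$, the two products are congruent modulo $32$.
They are odd and $\beta_n$ is even, so $\beta_{2n}\equiv\beta_n\pmod{64}$. By induction,
$\beta_n\equiv\beta_4=6\pmod{64}$.

Write $\zz^{945}=\zz^{17}\oplus(\zz^{16})^{58}$. Let $U$ be the union of the cube $\{\pm1\}^{17}$ in the first
summand and the cubes $\{\pm1\}^{16}$ in the other $58$ summands. Then $\cog_U(2)=|U|=60\cdot2^{16}$.
Sort the closed walks of length $n\ge 1$ by which cube is used at each step. The size of a class is a
product over the cubes used, where a cube used $j\ge1$ times contributes $\beta_j^{17}$ or $\beta_j^{16}$.
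If two or more cubes are used, this size is divisible by $2^{32}$. Hence
\[
\cog_U(n)\,\equiv\,\beta_n^{16}\,(\beta_n+58)\pmod{2^{32}}.
\]
For even $n\ge4$, either $4$ divides $\beta_n$ or $64$ divides $\beta_n+58$. In both cases
$2^{22}$ divides the right-hand side.
\end{proof}

\begin{lemma}\label{l:signs}
For $m>40$, there is a finite symmetric generating set $\CE$ of $\UT(m,\zz)$ such that
$\cog_{\CX\cup\CE}(n)\equiv\cog_\CX(n)\pmod{2^{40}}$ for all $n$ and all finite sets $\CX\subset\UT(m-40,\zz)$.
\end{lemma}

\begin{proof}
The group $\Delta$ of the $2^{40}$ matrices $I_{m-40}\oplus\operatorname{diag}(\pm1,\dots,\pm1)$ acts on
$\UT(m,\zz)$ by conjugation, and fixes $\UT(m-40,\zz)$ pointwise. Let $J:=I+\sum_j E_{j,j+1}$.
The matrices $J$ and $J(I+E_{j,j+1})$, $1\le j<m$, generate $\UT(m,\zz)$. Let $\CE$ be the set of all
$\Delta$-conjugates of these matrices and of their inverses.

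In every element of $\CE$, all entries $(j,j+1)$ are nonzero. A diagonal matrix commuting with such an
element is scalar, so $\Delta$ acts freely on $\CE$. In particular, $\CE$ is disjoint from $\CX$.
Acting letter by letter, $\Delta$ permutes freely the words of length $n$ over $\CX\cup\CE$ that have
product $I$ and contain a letter from $\CE$. Their number is therefore divisible by $2^{40}$.
\end{proof}

\subsection{The construction}
Take $p=2$, and let $\sigma,\tau$ be as in \S\ref{ss:gen}. For $\by,\by'\in\zz^{945}$, let
$\theta(\by,\by')\in\UT(1891,\zz)$ be the identity matrix with its last column replaced by $(\by,\by',1)$.
The map $\theta$ is an injective homomorphism. Let $\CS_0$ consist of the matrices
\[
\sigma(\lA_i)^{\pm1}\oplus\theta(\bo,\bo),\qquad
\sigma(\lP)^{\pm1}\oplus\theta(\by,\bo),\qquad
\sigma(\lQ)^{\pm1}\oplus\theta(\bo,\by),
\]
where $1\le i\le k$ and $\by\in U$. They are pairwise distinct, since $\sigma$ takes distinct values on
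the $2k+4$ letters and inverse letters. Their size is $11557+1891\le m-40$, and $\CS_0$ is symmetric
because $U=-U$. Define $\CT_0$ in the same way from $\tau$. Then $\CS:=\CS_0\cup\CE$ and
$\CT:=\CT_0\cup\CE$ are symmetric generating sets of $\UT(m,\zz)$ without repetitions.

A $\sigma$-trivial word with $i$ letters $\lP^{\pm1}$ and $j$ letters $\lQ^{\pm1}$ lifts to exactly
$\cog_U(i)\cog_U(j)$ words over $\CS_0$ with product $I$, and every word over $\CS_0$ with product $I$
arises in this way. The same holds for $\tau$ and $\CT_0$.
By Lemmas~\ref{l:signs}, \ref{l:count} and~\ref{l:cubes},
\[
\cog_\CS(n)-\cog_\CT(n)\,\equiv\,\sum_{i,j}D_n(i,j)\cog_U(i)\cog_U(j)
\,\equiv\,2n\,c_n\cdot 15^2\cdot2^{36}\pmod{2^{40}}.
\]
If $f$ is not solvable, the right-hand side is always $0$. If $f$ is solvable, then $\ell$ is even, and
for $n=4\ell+4$ the right-hand side is an odd multiple of $2^{39}$. Theorem~\ref{t:sets} now follows from
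Theorem~\ref{t:Jones}. \qed

\section{Final remarks and open problems}\label{s:finrem}

\subsection{Comparison with the original proof}\label{ss:finrem-compare}
Four changes account for the shorter argument.
\begin{enumerate}
\item The four subwords of the commutator are never forced to agree. Identity \eqref{eq:blocks} shows that
each of them is accepted, so the enlargement in \cite[Lemma~4.3]{PS22} is not needed.
\item A quadratic map has affine differences, so the single formula \eqref{eq:A} evaluates it on
every word. This replaces the binomial basis and the overlapping Jordan blocks of
\cite[Lemma~4.1]{PS22}. It also makes the matrix size linear in $k$ and $r$.
\item Lemma~\ref{l:system}, our counterpart of \cite[Lemma~4.12]{PS22}, makes all roots nonnegative.
One coordinate counting inversions then singles out the shortest word. This replaces the second
enlargement, namely Lemma~4.4, Sublemmas~4.5 and~4.6, and Corollary~4.7 in \cite{PS22}.
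\item The multisets $\CS$ and $\CT$ differ only in the image of $\lQ^{\pm1}$. The additional central
generator of \cite[\S4.3]{PS22} does not appear.
\end{enumerate}

\subsection{Diagonals}
Pak and Soukup conclude that no algorithm presents the cogrowth series of $\UT(m,\zz)$ as
the diagonal of a rational function \cite[Thm~1.3]{PS22}. Their deduction uses only the statement of
their main theorem, so it applies with the values of $m$ obtained here.

\subsection{Small moduli}
Modulo $2$ the problem is decidable. Indeed, let $\CS$ be a finite symmetric subset of a torsion-free
group. Inversion is an involution on the words with product $1$. Its fixed points are the words
$ww^{-1}$ and, if $1\in\CS$, the words $w\,1\,w^{-1}$. It follows that $\cog_\CS(n)\equiv|\CS|\pmod 2$
for all $n\ge1$. We do not know whether the problem is decidable modulo $4$, or modulo an odd prime.

\subsection{Small matrices}
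We did not optimize $m$. Any smaller undecidable family of quadratic systems can be used in
Lemma~\ref{l:system}. For example, a recent preprint of Sun \cite{Sun26} lowers the number of unknowns in
Theorem~\ref{t:Jones} to $47$. Such savings will not reach the Heisenberg group, and it would be
interesting to know whether \eqref{eq:main} is decidable in $\UT(3,\zz)$.

\end{document}
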